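# Universal bounds on inflation in string Kaluza-Klein cosmologies with RR-fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the accelerated expansion of flat FRW-models obtained from type II supergravity on any compact 6-manifold, with arbitrary NS-NS- and RR-fluxes. While the Einstein frame universe expands, an accelerating phase lasts fewer than 8.61 e-folds in the string frame and fewer than 6.24 in the Einstein frame. The comoving Hubble radius of the Einstein frame never shrinks by more than a factor $(2+\sqrt3)^{2/5}\approx1.69$, or about $1.70$ with Romans mass. Both factors are attained by exact solutions.

## 1 Introduction

Whether the classical fields of type II string theory can drive inflation has been studied since the first cosmological solutions with RR-fields were found [1–3]. Poppe and Schwager [1] obtained FRW-models with two 3-form charges and the RR-scalar from the black 5-brane. For sample parameters they found numerically about one e-fold in the string frame, and they suggested that a small region of parameter space gives much more. Later, transient acceleration was also found in the Einstein frame [4,5]. Open universes can accelerate for arbitrarily many e-folds [6,7], whereas the flat two-flux models of [7] give a number of order one.

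The general results known so far do not turn this observation into a bound. The no-go theorem of [8] assumes a static internal space, and [9] constrains the slope of the potential. The e-fold bounds of [10] apply only while the equation of state parameter stays below a threshold. The strong energy condition alone even allows eternal power-law acceleration [11]. Recently Tonioni [12] proved that a strengthened energy condition, which holds in the massless supergravities, excludes a future horizon. This is an asymptotic statement, and it sets no limit on a finite accelerating phase.

In this paper we derive such limits from the 10-dimensional field equations. The internal metric, the dilaton and the fluxes may depend on time and on the internal coordinates, and the internal curvature may have either sign. For the ansatz (2), (3) below, and on the branch where the Einstein frame scale factor $b$ grows, we prove the following.

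* **(A)** For toroidal models with $k=0$ and any of the 70 scalars excited, the total number of accelerated e-folds in the string frame is less than 1. For the flat models of [1] its maximum is exactly $\frac12\ln2$.
* **(B)** For arbitrary fluxes and $k=0,+1$, each accelerating phase in the string frame has at most $\frac{13}{4}+\sqrt{86/3}<8.61$ e-folds.
* **(C)** For arbitrary fluxes and $k=0$, the comoving Hubble rate $db/dt_E$ of the Einstein frame grows between any two times by at most a factor $(2+\sqrt3)^{2/5}$ in IIB and massless IIA, and by at most $1.704\ldots$ in massive IIA. These factors are optimal. Each accelerating phase has at most $\frac{3\pi}{4}\sqrt7<6.24$ e-folds.

In section 2 we average the field equations over the internal space. Section 3 treats the toroidal models and proves (A). In section 4 we allow general fluxes and derive the bounds (B) and (C). Section 5 contains the solutions which saturate (C).

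## 2 The 10-dimensional background

We use the democratic formulation [13], in which the bosonic field equations in the string frame include

$$
\begin{aligned}
R_{MN}+2\nabla_M\nabla_N\Phi&=\tfrac12\,\iota_MH\cdot\iota_NH+\tfrac14e^{2\Phi}\sum_p\iota_MF_p\cdot\iota_NF_p ,\\
R+4\nabla^2\Phi-4(\partial\Phi)^2&=\tfrac12H\cdot H ,
\end{aligned}\tag{1}
$$

together with $dH=0$, $dF_p=H\wedge F_{p-2}$ and $F_{10-p}=\pm*F_p$. The degree $p$ is even in IIA and odd in IIB, and the product of $p$-forms contains a factor $1/p!$. We consider smooth solutions with line element

$$
ds^2=e^{2A(\eta,y)}\left(-d\eta^2+d\Omega_k^2\right)+g_{mn}(\eta,y)\,dy^mdy^n ,\tag{2}
$$

where $y$ runs over a compact manifold $M$ without boundary. All fields are invariant under the orientation preserving isometries of $d\Omega_k^2$. As in [10,11] we impose the Einstein frame condition pointwise,

$$
e^{2A-2\Phi}\sqrt g=b^2(\eta)\,\mu(y),\qquad \int_M\mu\,d^6y=1 .\tag{3}
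$$

This is automatic for homogeneous internal spaces and for the models of [1–7]. The 4-dimensional Einstein metric is $b^2(-d\eta^2+d\Omega_k^2)$.

A prime denotes $\partial_\eta$. It commutes with the average $\langle f\rangle=\int_M f\mu\,d^6y$. With $\kappa=\frac12g^{-1}g'$ we define

$$
z=2b'/b,\qquad h=\langle A'\rangle,\qquad\theta=\langle\operatorname{tr}\kappa\rangle,\qquad\psi=2h-z .\tag{4}
$$

Since $z=2\,db/dt_E$, with $t_E$ the cosmic time, accelerated expansion in the Einstein frame means $z>0$, $z'>0$.

A 4-dimensional string frame metric exists when $A=\ln a(\eta)+A_0(y)$, and we assume this form whenever we discuss that frame. Accelerated expansion then means $h>0$, $h'>0$. The number of e-folds is $N=\int h\,d\eta$, and the 4-dimensional dilaton $\varphi=\ln(a/b)$ obeys $2\varphi'=\psi$.

### 2.1 The fluxes

Let $\epsilon_k$ be the volume form of $d\Omega_k^2$. By isotropy a form has either no legs or three legs on this space, so

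$$
H=Q\,\epsilon_k+e^Ad\eta\wedge E+H_{\rm int},\qquad
\sum_pF_p=\sum_n\left(f_n+e^{3A}\epsilon_k\wedge\tilde f_n\right)+d\eta\wedge(\ldots).\tag{5}
$$

Here $E$, $H_{\rm int}$ and the $n$-forms $f_n,\tilde f_n$ are forms on $M$. The omitted terms are fixed by duality, and $dH=0$ makes $Q$ constant. In IIB, $f_n$ has odd and $\tilde f_n$ has even degree. In IIA it is the other way round, and $f_0=F_0$ is the Romans mass. The $\epsilon_k$-component of $dF_2=F_0H$ reads $F_0Q=0$, so **massive IIA has $Q=0$**.

We introduce the non-negative densities

$$
\begin{gathered}
q=\tfrac12Q^2\langle e^{-4A}\rangle,\qquad K_B=\tfrac12\langle e^{2A}|E|^2\rangle,\qquad V_H=\tfrac12\langle e^{2A}|H_{\rm int}|^2\rangle,\\
\rho_n=\tfrac12\langle e^{2A+2\Phi}|f_n|^2\rangle,\qquad\tilde\rho_n=\tfrac12\langle e^{2A+2\Phi}|\tilde f_n|^2\rangle,
\end{gathered}\tag{6}
$$

and write $\rho=\sum\rho_n$, $\tilde\rho=\sum\tilde\rho_n$.

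### 2.2 The averaged equations

The slices of constant $\eta$ have unit normal $u=e^{-A}\partial_\eta$, extrinsic curvature $K^i{}_j$, Ricci tensor $\mathcal R_{ij}$ and covariant derivative $D$. By (3),

$$
x\equiv\operatorname{tr}K-2u(\Phi)=e^{-A}(A'+z).
$$

The standard $9+1$ decomposition gives

$$
\begin{aligned}
R^i{}_j+2\nabla^i\nabla_j\Phi&=\mathcal R^i{}_j+2D^iD_j\Phi-e^{-A}D^iD_je^A+u(K^i{}_j)+xK^i{}_j,\\
R_{uu}+2\nabla_u\nabla_u\Phi&=-u(x)-\operatorname{tr}K^2+e^{-A}\left(D^2e^A-2D\Phi\cdot De^A\right).
\end{aligned}
$$

The dilaton equation plus twice the $uu$-equation is the constraint. Its left side is $\mathcal R+4D^2\Phi-4(D\Phi)^2+x^2-\operatorname{tr}K^2$.

We multiply these equations by $e^{2A}$ and average, and first look at the terms with derivatives $\nabla$ along $M$. In an external space direction and in the $uu$-equation they are $\mp e^{2\Phi-4A}\nabla\cdot(e^{4A-2\Phi}\nabla A)$, which drops out. In the trace over $M$ and in the constraint they are, respectively,

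$$
\begin{gathered}
R_6-4\nabla^2A-4(\nabla A)^2+2\nabla^2\Phi,\\
R_6-6\nabla^2A-12(\nabla A)^2+4\nabla^2\Phi+12\nabla A\cdot\nabla\Phi-4(\nabla\Phi)^2 .
\end{gathered}
$$

After partial integration both give the same result $-V_R$, where

$$
V_R=-\left\langle e^{2A}\left(R_6+12(\nabla A)^2-16\nabla A\cdot\nabla\Phi+4(\nabla\Phi)^2\right)\right\rangle .\tag{7}
$$

Next we evaluate the RR-sources in an orthonormal frame. A purely spatial component $f$, together with its dual, contributes $\frac14e^{2\Phi}f^2$ to the $uu$-equation. It contributes the same amount to each direction in which it has a leg, and the negative of it to every other spatial direction.

With the abbreviations

$$
V=V_R+V_H+\rho,\qquad T=K_B+q+\tilde\rho\ge0,\qquad S=2\left(\langle A'^2\rangle-h^2\right)+\langle\operatorname{tr}\kappa^2\rangle-\tfrac16\theta^2\ge0,
$$

the external equation, the internal trace, the $uu$-equation and the constraint become

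$$
h'+zh+2k=q+\tfrac12(\tilde\rho-\rho),\tag{8}
$$

$$
\theta'+z\theta=V_R+3V_H-2K_B+\sum_n(n-3)(\rho_n+\tilde\rho_n),\tag{9}
$$

$$
-h'-z'+zh-2h^2-\tfrac16\theta^2-S=K_B+\tfrac12(\rho+\tilde\rho),\tag{10}
$$

$$
z^2+2zh-2h^2+6k=\tfrac32z^2-\tfrac12\psi^2+6k=\tfrac16\theta^2+S+T+V.\tag{11}
$$

Subtracting the sum of (8) and (10) from (11), we find

$$
z'+z^2+4k=V .\tag{12}
$$

The potential $V$ may have either sign. For $k=0$, (11) and (12) give $(z/b)'\le0$. Hence the expanding branch $z>0$ is a single time interval.

### 2.3 The volume and the dilaton

As in [9], we combine the equations for the volume and the dilaton. From (8) and (12) we get $\psi'+z\psi=2q+\tilde\rho-\rho-V$. For a constant $\gamma$, the combination $W=\theta-\gamma\psi$ therefore obeys

$$
W'+zW=(1+\gamma)V+2V_H-2K_B-2\gamma q+\sum_n(n-4+\gamma)\rho_n+\sum_n(n-3-\gamma)\tilde\rho_n .\tag{13}
$$

Inserting the allowed degrees $n$, we obtain

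$$
W'+zW\ge(1+\gamma)V-\beta T\tag{14}
$$

in the following four cases. The last three columns are defined in section 4.2.

| case | theory | $\gamma$ | $\beta$ | $\lambda$ | $\sigma$ | $\Delta$ |
|---|---|---|---|---|---|---|
| (i) | IIB, massless IIA | 3 | 6 | $2/\sqrt3$ | $\sqrt3$ | $0$ |
| (ii) | massive IIA | 4 | 6 | $5/\sqrt{19}$ | $6/\sqrt{19}$ | $5/19$ |
| (iii) | massless IIA | 2 | 4 | $3/\sqrt7$ | $4/\sqrt7$ | $1/7$ |
| (iv) | any type II with $Q=0$ | 9 | 12 | $5/\sqrt{21}$ | $6/\sqrt{21}$ | $1/7$ |

Case (i) also holds in massive IIA whenever $\tilde\rho\ge\rho$. The RR-terms in (13) are then at least $-\rho-5\tilde\rho\ge-6\tilde\rho$.

## 3 4-dimensional FRW-cosmologies from tori

Let $M=T^6$ with $y$-independent fields and without purely internal fluxes, so that $V=\rho=0$. All 70 scalars of the reduced theory may be excited, including the 32 RR-axions. This class contains the models of [1] and the SL(3,R)-models of [3].

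For $k=0$ and $z>0$, equations (8) and (12) give

$$
\left(\frac hz\right)'=\frac{h'+zh}{z}=\frac{q+\frac12\tilde\rho}{z}\ge0 .\tag{15}
$$

Thus $h/z$ never decreases, and during accelerated expansion it grows faster than $N$. At such times (8) and (11) also require

$$
0<zh<q+\tfrac12\tilde\rho\le z^2+2zh-2h^2 ,
$$

which means $0<h/z<1$. If $Q=0$, the last bound is halved, and $h/z<1/\sqrt2$. Summed over all accelerating phases, the number of e-folds therefore satisfies

$$
N_{\rm tot}<1,\qquad\text{and}\qquad N_{\rm tot}<1/\sqrt2\quad\text{for }Q=0.\tag{16}
$$

For the family of [1] we can give the exact maximum. Its scale factor is

$$
a^4=t^4\left(d^2+c^2\left(1-t_-^2/t^2\right)\right),
$$

where $c,d$ are SL(2,R)-parameters, and $t^2=t_-^2+t_+^2\eta^2$ for $k=0$. For $d\neq0$ we put

$$
X=\frac1{1+(t_+\eta/t_-)^2},\qquad Y=\frac1{1+(1+c^2/d^2)(t_+\eta/t_-)^2},\qquad\Sigma=X+Y .
$$

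Then $a^4(\eta)=a^4(0)/XY$, and

$$
2\eta^2h'=(1-X)(2X-1)+(1-Y)(2Y-1)=4XY-1-(\Sigma-1)(2\Sigma-1).\tag{17}
$$

Suppose $h'>0$. Since $4XY\le\Sigma^2$, we get $(\Sigma-1)(2-\Sigma)>0$. Hence $\Sigma>1$, and (17) gives $4XY>1$. Acceleration thus occurs only while $a<\sqrt2\,a(0)$, so

$$
N_{\rm tot}\le\tfrac12\ln2 ,\tag{18}
$$

with equality for $c=0$, where $X=Y$. For $d=0$, (17) holds with $Y=0$, and there is no acceleration at all. This proves (A).

The RR-fields therefore never improve on the pure NS-NS-model. The large numbers found in [1] for small $t_-$ count all expansion since $t=t_-$, most of which is decelerated.

Open models behave differently. For $k=-1$ and $c=0$ the solution of [1] has $a^2\propto\cosh2\eta+B$, with $B=(t_-^2-t_+^2)/(t_-^2+t_+^2)$. Then $h'$ has the sign of $1+B\cosh2\eta$, and for $t_-\ge t_+$ the expansion accelerates forever. So (B) cannot be extended to $k=-1$.

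## 4 Effects of general fluxes on the inflationary phase

### 4.1 The string frame

We now allow any $M$ and any fluxes, and take $k\ge0$. Consider an interval $0\le N\le N_*$ on which $z$, $h$ and $h'$ are positive. We use the variables

$$
Z=z/h,\qquad\vartheta=\theta/h,\qquad r=(q-2k)/h^2 .
$$

We first bound the remaining number of e-folds by $Z$, and then show that $Z$ cannot stay large.

The sum of (8) and (10), and their difference, give

$$
z'\le-2h^2-\tfrac16\theta^2+2zh-(q-2k),\qquad z'+2h'\le-2h^2-\tfrac16\theta^2+(q-2k).
$$

Since $dZ/dN=(z'-Zh')/h^2$ and $h'>0$, it follows that

$$
\frac{dZ}{dN}\le-2-\tfrac16\vartheta^2+\min(r,\,2Z-r)\le-2-\tfrac16\vartheta^2+Z .\tag{19}
$$

Fix $N$, and let $N_1\ge N$ be the first instant with $r\le2Z$, or $N_1=N_*$ if there is none. By (19), $Z_1\equiv Z(N_1)\le Z(N)-2(N_1-N)$.

Conservation of $Q$ gives $q\propto a^{-4}$. Since $k\ge0$ and $h$ grows, at any later instant $\hat N$ we have $r\le2Z_1e^{-4(\hat N-N_1)}$. Integrating $dZ/dN\le-2+r$ from $N_1$ to $N_*$ yields

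$$
0<Z(N_*)\le\tfrac32Z_1-2(N_*-N_1).
$$

Together the two estimates give

$$
N_*-N\le\tfrac34Z(N).\tag{20}
$$

If $Q=0$, then $r\le0$, and (19) gives the stronger bound $N_*-N\le\frac12Z(N)$.

For the second step we use case (i) of (14). It is available also in massive IIA, because there $q=0$ and (8) implies $\tilde\rho>\rho$ on our interval. Let

$$
U=10z-W=7z+6h-\theta .
$$

By (12) and (14), $U'\le6(V+T)-10z^2-40k+zW$. Eliminating $V+T$ with (11), we find

$$
U'\le-\left(\theta-\tfrac12z\right)^2-\tfrac34(z-4h)^2-4k .\tag{21}
$$

For the massless theories, $U'\le-4k$ is the monotonicity used by Tonioni [12], with his parameter equal to $3/4$. We shall need the two squares as well.

The ratio $P=U/h=7Z+6-\vartheta$ satisfies $P-32=\frac{13}2(Z-4)-(\vartheta-\frac12Z)$. The Cauchy–Schwarz inequality gives

$$
(P-32)^2\le\tfrac{172}3\left[(\vartheta-\tfrac12Z)^2+\tfrac34(Z-4)^2\right].
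$$

For $P>0$ we have $dP/dN\le U'/h^2$, and so

$$
\frac{dP}{dN}\le-\frac3{172}(P-32)^2 .\tag{22}
$$

To pass from $P$ to $Z$, we introduce the Lipschitz function $G=\max\{P,\,6(Z+1)\}$. Where $\vartheta\le Z$ it equals $P$. Where $\vartheta\ge Z$ it equals $6(Z+1)$, and (19) gives

$$
\frac{dG}{dN}\le-(Z-3)^2-3\le-\frac{(G-24)^2}{36}.
$$

Hence $dG/dN\le-\frac3{172}(G-32)^2$ almost everywhere on the set $G>32$. If $G(N)>32$, the same holds at all earlier instants, and integration gives $1/(G(N)-32)\ge3N/172$. In every case, and for any initial data,

$$
Z(N)\le\frac G6-1\le\frac{13}3+\frac{86}{9N}.\tag{23}
$$

By (20) and (23), $N_*\le N+\frac{13}4+\frac{43}{6N}$ for all $0<N\le N_*$. If $N_*\ge\sqrt{43/6}$ we choose $N=\sqrt{43/6}$, and otherwise there is nothing to prove. The case $Q=0$ is treated in the same way. The result is

$$
\boxed{\,N_*\le\frac{13}4+\sqrt{\frac{86}3}<8.61\,},\qquad N_*\le\frac{13}6+\frac23\sqrt{43}<6.54\quad\text{for }Q=0 .\tag{24}
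$$

This proves (B).

On the other branch, $z\le0$, we have $\varphi'=h-\frac12z\ge h$. For $k=0$, any accelerating phase in the string frame therefore has $N<8.61+\Delta\varphi$, where $\Delta\varphi$ is the growth of the dilaton in the part of the phase with $z\le0$. Long inflation in this frame is possible only in the manner of the pre-big bang scenario [14], with a 4-dimensional coupling that grows at least as fast as the scale factor.

### 4.2 The Einstein frame

Now let $k=0$ and $z>0$, with a general warp factor $A(\eta,y)$. For a pair $(\gamma,\beta)$ from the table we set $\nu=\sqrt{3+\gamma^2}$ and

$$
\lambda=\frac{1+\gamma}\nu,\qquad\sigma=\frac\beta\nu,\qquad\Delta=\sigma(2\lambda-\sigma)-1 .
$$

In all four cases $\lambda>1$ and $\Delta\ge0$. Our variables are

$$
s=2\ln b,\qquad v=\frac V{z^2},\qquad\xi=\frac W{\nu z},\qquad v_0(\xi)=\frac{3-\xi^2}2 .
$$

By the Cauchy–Schwarz inequality, $\frac16\theta^2+\frac12\psi^2\ge\frac12\xi^2z^2$. The constraint (11) then gives $0\le T/z^2\le v_0-v$, and (12) and (14) become

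$$
\frac{d\ln z}{ds}=v-1,\qquad\frac{d\xi}{ds}\ge\ell(v)\equiv(\lambda-\xi)\,v-\sigma(v_0-v).\tag{25}
$$

The term with $\sigma$ describes axionic kinetic energy, which can hold $\xi$ back and prolong the acceleration. It is not controlled by a bound on the slope of the potential. In type II supergravity it is just weak enough, because

$$
\ell(1)=\frac{(\sigma\xi-1)^2+\Delta}{2\sigma}\ge0 .\tag{26}
$$

We define the continuous function

$$
w(\xi)=\frac{v_0-1}{(\lambda-\xi)v_0}=\frac{1-\xi^2}{(\lambda-\xi)(3-\xi^2)}\quad\text{for }|\xi|\le1,\qquad w=0\quad\text{otherwise},
$$

and claim that

$$
v-1\le w(\xi)\,\ell(v)\qquad\text{for all }v\le v_0 .\tag{27}
$$

For $|\xi|\ge1$ this holds because $v_0\le1$. For $|\xi|<1$, the difference $w\,\ell(v)-(v-1)$ is affine in $v$. It vanishes at $v_0>1$, and by (26) it is non-negative at $v=1$. It is therefore non-negative for all $v\le v_0$.

By (25) and (27), the quantity

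$$
\ln z-\int_{-1}^{\xi}w(\hat\xi)\,d\hat\xi
$$

never increases. For any two times $\eta_1<\eta_2$ on the expanding branch we conclude that $z(\eta_2)/z(\eta_1)\le e^{I(\lambda)}$, where

$$
I(\lambda)=\int_{-1}^1w\,d\xi=\frac1{3-\lambda^2}\left[\frac{2\lambda}{\sqrt3}\ln(2+\sqrt3)-(\lambda^2-1)\ln\frac{\lambda+1}{\lambda-1}\right].\tag{28}
$$

Cases (i) and (ii) give

$$
\boxed{\;\frac{(db/dt_E)_2}{(db/dt_E)_1}\le
\begin{cases}(2+\sqrt3)^{2/5}=1.693\ldots&\text{IIB, massless IIA},\\[2pt] e^{I(5/\sqrt{19})}=1.704\ldots&\text{massive IIA}.\end{cases}}\tag{29}
$$

Any number of accelerating and decelerating phases may lie between the two times. Recurrent acceleration, as in [15], thus gains nothing. For our ansatz (29) also implies the absence of a horizon found in [12], and extends it to massive IIA. Indeed, if $b\to\infty$, then $\int d\eta=\int ds/z$ diverges.

A small growth of $db/dt_E$ does not exclude a long phase of weak acceleration, so the e-folds need a separate bound. During acceleration $v>1$, which forces $|\xi|<1$. There $\ell$ increases with $v$, and so $d\xi/ds\ge\ell(1)$. If $\Delta>0$, a single phase has

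$$
N_E=\frac12\int ds\le\int_{-1}^1\frac{\sigma\,d\xi}{(\sigma\xi-1)^2+\Delta}
=\frac1{\sqrt\Delta}\left(\arctan\frac{\sigma-1}{\sqrt\Delta}+\arctan\frac{\sigma+1}{\sqrt\Delta}\right).\tag{30}
$$

The arguments of the arctangents are $4\mp\sqrt7$ in case (iii) and $2\sqrt3\mp\sqrt7$ in case (iv). The two angles add up to $3\pi/4$ and $2\pi/3$, respectively.

This covers all cases except IIB with $Q\ne0$, for which we use S-duality. Let $\omega(\eta,y)\,\epsilon_k$ be the external part of $F_3$. The $\epsilon_k$-component of $dF_3=H\wedge F_1$ shows that $F_1=d\chi$, with the globally defined function $\chi=-\omega/Q$. The closed form $F_3+\chi H$ then has no $\epsilon_k$-component. S-duality turns this form into the NS-NS field strength, so the dual solution has $Q=0$. The 10-dimensional Einstein metric is invariant, so the form (2) and the left side of (3) are preserved. Thus $b$ is unchanged and case (iv) applies. Altogether

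$$
\boxed{\;N_E\le\begin{cases}\frac{2\pi}3\sqrt7<5.55&\text{IIB, massive IIA},\\[2pt] \frac{3\pi}4\sqrt7<6.24&\text{massless IIA}.\end{cases}}\tag{31}
$$

## 5 Extremal solutions

It remains to show that (29) cannot be improved. Let $M$ be a compact hyperbolic manifold with radius $L(\eta)$. Take $k=0$, let $A$ and $\Phi$ depend on $\eta$ only, and switch off all fluxes except possibly $F_0$. Then (8)–(11) are the complete field equations, with

$$
S=T=V_H=0,\qquad V_R\propto a^2/L^2,\qquad\rho_0\propto a^2e^{2\Phi},\qquad\theta=6L'/L,\qquad2\Phi'=\theta+\psi .
$$

The evolution equations for $\theta$ and $\psi$ are

$$
\theta'+z\theta=V_R-3\rho_0,\qquad\psi'+z\psi=-V_R-2\rho_0 .
$$

The Cauchy–Schwarz inequality of section 4.2 is an equality precisely when $\gamma\theta+3\psi=0$. We check that the evolution preserves this condition.

For $F_0=0$ and $\gamma=3$ we have $(\theta+\psi)'+z(\theta+\psi)=0$, so $\theta+\psi=0$ is preserved. The dilaton is then constant. This is the vacuum solution of Townsend and Wohlfarth [4] with six internal dimensions, and it solves both IIA and IIB.

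For $F_0\neq0$ and $\gamma=4$ we find

$$
(4\theta+3\psi)'+z(4\theta+3\psi)=V_R-18\rho_0,\qquad\left(\ln\frac{\rho_0}{V_R}\right)'=\frac{4\theta+3\psi}3 .
$$

The pair of conditions $4\theta+3\psi=0$ and $V_R=18\rho_0$ is therefore preserved. These solutions belong to the system with Romans mass and internal curvature studied in [7].

In both cases (13) reduces to $W'+zW=(1+\gamma)V$, and the constraint gives $v=v_0$. Hence

$$
\frac{d\xi}{ds}=(\lambda-\xi)\,v_0,\qquad\frac{d\ln z}{d\xi}=w(\xi)\quad\text{for }|\xi|\le1 .\tag{32}
$$

We start with $\xi=-1$ and $V=z^2$. Because $\lambda>1$, the solution reaches $\xi=1$ after a finite interval of $s$, and $z$ has then grown by exactly $e^{I(\lambda)}$. This completes the proof of (C).

The first solution accelerates for $\frac45\ln(2+\sqrt3)\approx1.05$ e-folds. In the massless theories the best constant in (31) therefore lies between this number and the bound given there.

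## 6 Conclusions

We have turned the numerical observation of [1], that RR-fields give little inflation, into a bound for all flat type II compactifications of the form (2), (3). The flat models of [1] never exceed $\frac12\ln2$ accelerated e-folds, so no region of their parameter space inflates. On the expanding branch, no choice of internal manifold, fluxes or initial data gives nine e-folds in one accelerating phase, in either frame.

In the Einstein frame we found the exact optimum for the quantity that matters for the horizon problem. The comoving Hubble radius shrinks by less than a factor $1.71$, whereas inflation requires a factor of roughly $e^{60}$. In the massless theories no flux does better than the vacuum solution of [4]. The Romans mass raises the optimum by less than one percent.

The bounds (18) and (29) are sharp. We do not claim this for (16), (24) and (31). For open universes no bound on the number of e-folds exists, and we have not treated closed universes in the Einstein frame. We have also used the Einstein frame condition pointwise, while the asymptotic theorem of [12] needs only its average and covers every $k$. A flat inflationary model must give up one of our assumptions, for instance by including localized sources or corrections to the supergravity equations.
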